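\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\HH}{HH}

\begin{document}
\title[Global tilting collections]{Global tilting collections on toric Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

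\begin{abstract}
The toric crepant resolutions of a Gorenstein toric threefold, including the orbifold ones, are open substacks of one torus quotient stack. We construct a full subcategory of its derived category which restricts to an equivalence on all of them. It follows that the tilting collection given by a brane tiling extends to a single collection of complexes which is tilting in every phase. Aspinwall conjectured that line bundles suffice. We disprove this for $\CC^3/(\ZZ_8\times\ZZ_8)$ and for all but finitely many toric diagrams of lattice width at least three. The bound three is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to settle the conjecture of Aspinwall \cite{Asp} on globally defined tilting collections for toric Calabi--Yau threefolds. We prove it for complexes and disprove it for line bundles.

A lattice polygon $\Delta$ with set of lattice points $V$ defines a Gorenstein toric threefold and a torus quotient stack $\cX=[\CC^V/G]$. Each triangulation of $\Delta$ with vertices in $V$ gives an open substack of $\cX$, called a phase. It is a crepant resolution of the threefold, possibly an orbifold. Aspinwall calls $\Delta$ wholesome if one collection of line bundles on $\cX$ is tilting in all projective phases. He checked this in a number of cases and suggested that it always holds for threefolds.

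Bender and Mozgovoy \cite{BM} proved the conjecture of Hanany, Herzog and Vegh \cite{HHV}. Their theorem says that, for a consistent brane tiling and a generic stability $\theta$, certain explicit line bundles $\overline L(u_i)$ form a tilting collection on the moduli space $\cM_\theta$. By Ishii and Ueda \cite{IU}, every projective crepant resolution is such a moduli space. The bundles $\overline L(u_i)$ descend from line bundles that do not depend on $\theta$, and this is the version of Aspinwall's conjecture obtained in \cite{BM}. However, they descend from a variety with one divisor for each perfect matching, rather than for each lattice point. Their classes on $\cX$ do depend on $\theta$, and the orbifold phases are not covered.

We show that, for any fixed $\theta$, the bundles $\overline L(u_i)$ extend to complexes on $\cX$ which form a tilting collection in all phases at once (Theorem~\ref{thr:tilting}). Their endomorphism algebra, on $\cX$ and in each phase, is the quiver potential algebra of the tiling. This follows from a statement about arbitrary polygons: there is a full subcategory $\cW\subset D^b(\Coh\cX)$, given by explicit grade restriction rules, whose restriction to every phase is an equivalence (Theorem~\ref{thr:window}).

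We then show that complexes cannot be replaced by line bundles. For all but finitely many polygons of lattice width at least three, no collection of line bundles is tilting even on all the smooth projective crepant resolutions (Theorem~\ref{thr:lines}). The same holds for $\CC^3/(\ZZ_n\times\ZZ_n)$ with $n\ge8$. On the other hand, infinitely many polygons of width two are wholesome.

Grade restriction rules are due to Herbst, Hori and Page \cite{HHP}. Their mathematical theory was developed by Segal \cite{Seg}, Halpern-Leistner \cite{HL}, and Ballard, Favero and Katzarkov \cite{BFK}, and it provides a common window for the two sides of a wall. Windows common to all chambers were constructed for quasi-symmetric representations by Halpern-Leistner and Sam \cite{HLS}, following \v Spenko and Van den Bergh \cite{SV1}; see \cite{DS} for earlier examples of type $A$. Quasi-symmetry already fails for the suspended pinch point. The Cox category of \cite{Cox} involves all projective phases of an arbitrary toric quotient, but it is in general larger than the derived category of any one of them; see also \cite{FSS}. Tilting bundles on particular orbifold phases were constructed in \cite{SV2}. Our construction uses the theorem of \cite{HL} for a single stratum. The new ingredient is a stratification of $\cX$ that is compatible with all triangulations simultaneously.

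Section~\ref{sec:prelim} fixes the notation. The window $\cW$ is constructed in Section~\ref{sec:windows} and applied to brane tilings in Section~\ref{sec:complexes}. Section~\ref{sec:lines} contains the obstruction for line bundles, and Section~\ref{sec:examples} treats three examples.

\section{Preliminaries}\label{sec:prelim}

Let $\Delta\subset\RR^2$ be a two-dimensional convex lattice polygon and let $V=\Delta\cap\ZZ^2$. Let $M$ be the lattice of affine functions $\ZZ^2\to\ZZ$, viewed as a sublattice of $\ZZ^V$, and let $M^+$ consist of those which are non-negative on $\Delta$. The threefold with toric diagram $\Delta$ is $\Spec\CC[M^+]$. The \emph{lattice width} of $\Delta$ is the minimum of $\max_\Delta m-\min_\Delta m$ over non-constant $m\in M$.

The torus $G=\Hom(\ZZ^V/M,\CC^*)$ acts on $\CC^V$, whose coordinates we denote by $z_v$. Put $\cX=[\CC^V/G]$. A function $f\in\ZZ^V$ defines the line bundle $\cO(f)$ of the divisor $\sum f(v)\{z_v=0\}$. Up to isomorphism it depends only on $f$ modulo $M$. The cocharacters of $G$ are the \emph{relations}, that is, the vectors $\lambda\in\ZZ^V$ with $\lambda\cdot m=0$ for all $m\in M$. Every relation satisfies $\sum\lambda_v=0$.

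By a simplicial complex we mean a family $K$ of subsets of $V$, called faces, which is closed under taking subsets. It need not contain all singletons. Put
\[
Y_K=\bigl\{z\in\CC^V\mid \{v\mid z_v=0\}\in K\bigr\},\qquad
\cX_K=[Y_K/G],\qquad D(K)=D^b(\Coh\cX_K).
\]
Thus $\cX_K$ is open in $\cX$, and $\cX=\cX_{2^V}$.

A \emph{triangulation} is a triangulation of $\Delta$ whose vertices belong to $V$, regarded as a simplicial complex $T$. The \emph{phase} $\cX_T$ is a smooth toric Deligne--Mumford stack. Its coarse space is projective over $\Spec\CC[M^+]$ if and only if $T$ is regular, that is, given by the lower hull of a height function on $V$.

We call a lattice triangle of area $1/2$ \emph{unimodular}, and a lattice parallelogram of area $1$ a \emph{unit parallelogram}. We identify both with their sets of vertices. A triangulation consists of unimodular triangles if and only if it uses all points of $V$. It is then called unimodular, and $\cX_T$ is a smooth variety. The projective crepant resolutions of $\Spec\CC[M^+]$ are the varieties $\cX_T$ with $T$ regular and unimodular. If two triangles of $T$ form a unit parallelogram, then exchanging its diagonals is called a \emph{flip}.

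For $g\in\ZZ^V$, let $T_{g<0}$ be the subcomplex of faces of $T$ on which $g$ is negative at every vertex. By \cite[Theorem 9.1.3]{CLS}, applied to the coarse space,
\begin{equation}\label{eq:coh}
H^n(\cX_T,\cO(f))=\bigoplus_{m\in M}\widetilde H^{n-1}(T_{f+m<0};\CC).
\end{equation}

\begin{lmm}\label{lmm:regular}
Every lattice polygon $P\subset\Delta$ is a union of triangles of some regular unimodular triangulation. For every unit parallelogram $B\subset V$ there are two regular unimodular triangulations related by the flip in $B$.
\end{lmm}
\begin{proof}
Heights close to the values of a strictly convex function give a subdivision that has all points of $V$ as vertices. For the first claim, take a small generic perturbation of $c\cdot\operatorname{dist}(v,P)+|v|^2$ with $c\gg0$.

For the second claim, choose coordinates in which $B=\{0,1\}^2$. The function $x(x-1)+y(y-1)$ vanishes on $B$ and is positive on $V\setminus B$. Perturb it generically on $V\setminus B$. The cells of the resulting subdivision are $B$ and some triangles, and both of its refinements are regular.
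\end{proof}

Finitely many objects $E_i$ of a triangulated category form a \emph{tilting collection} if $\Hom(E_i,E_j[n])=0$ for $n\ne0$ and the $E_i$ generate the category under shifts, cones and direct summands.

\begin{dfn}[{cf.\ \cite[Section 4.3]{Asp}}]
The polygon $\Delta$ is \emph{wholesome} if there are line bundles $\cO(f_i)$ on $\cX$ such that, for every regular triangulation $T$, their restrictions form a tilting collection in $D(T)$ with the same $\Hom$ spaces as on $\cX$.
\end{dfn}

Finally, consider a consistent brane tiling with toric diagram $\Delta$, quiver $Q$ and quiver potential algebra $A=\CC Q/(\partial W)$. For generic $\theta$, the moduli space $\cM_\theta$ of $\theta$-stable $A$-modules of dimension $(1,\dots,1)$ equals $\cX_{T_\theta}$ for a regular unimodular triangulation $T_\theta$. Each $v\in V$ corresponds to a unique $\theta$-stable perfect matching $I_v$. Choose paths $u_i$ from a fixed vertex of $Q$ to the vertices $i\in Q_0$. Put $\overline L(u_i)=\cO(f_i)|_{\cM_\theta}$, where $f_i(v)$ is the number of arrows of $u_i$ that belong to $I_v$.

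\begin{thr}[{\cite[Theorem 4.2, Corollary 4.6]{BM}}]\label{thr:BM}
The line bundles $\overline L(u_i)$, $i\in Q_0$, are a tilting collection in $D(T_\theta)$ with endomorphism algebra $A$.
\end{thr}

\section{Windows}\label{sec:windows}

For a nonzero relation $\lambda$, let $\lambda^+$ and $\lambda^-$ be the sets on which $\lambda$ is positive and negative. Put
\[
\eta(\lambda)=\sum_{v\in\lambda^+}\lambda_v=-\sum_{v\in\lambda^-}\lambda_v .
\]
Fix an arbitrary set $J_\lambda$ of $\eta(\lambda)$ consecutive integers. The fixed locus of $\lambda$ in $Y_K$ is
\[
Z(K,\lambda)=\{z\in Y_K\mid z_v=0\text{ for }v\in\lambda^+\cup\lambda^-\}.
\]
We say that a complex \emph{satisfies the rule} on $Z(K,\lambda)$ if the cohomology sheaves of its derived restriction to this locus have all their $\lambda$-weights in $J_\lambda$. Let $\cW(K,\lambda)\subset D(K)$ be the full subcategory of such complexes. For $C\subset V$, let $K-C$ denote the simplicial complex of the faces of $K$ that do not contain $C$.

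\begin{lmm}\label{lmm:step}
Let $\{C,C'\}=\{\lambda^+,\lambda^-\}$. Assume that $C\in K$ and that
\begin{equation}\label{eq:star}
C\subset B\in K\quad\Longrightarrow\quad B\cup C'\in K.
\end{equation}
Then the restriction functor $\cW(K,\lambda)\to D(K-C)$ is an equivalence.
\end{lmm}
\begin{proof}
We use the following case of \cite[Lemmas 2.7, 2.9 and Theorem 2.10]{HL}. Let a torus act linearizably on a smooth quasi-projective variety $Y$. Let $Z$ be a component of the fixed locus of a cocharacter $\mu$, and assume that its attracting set $\Sigma$ is closed in $Y$. Let $\eta$ be the $\mu$-weight along $Z$ of the determinant of the conormal bundle of $\Sigma$. Then, for any $w\in\ZZ$, the equivariant complexes whose restriction to $Z$ has $\mu$-weights in $[w,w+\eta)$ form a category which maps equivalently onto the equivariant derived category of $Y\setminus\Sigma$.

Take $Y=Y_K$, and let $\mu=\pm\lambda$ be negative on $C$. The fixed locus $Z(K,\lambda)$ is a non-empty open subset of a linear space. By \eqref{eq:star}, its attracting set is the closed subset $\{z\in Y_K\mid z_v=0\text{ for }v\in C\}$. The complement of this subset is $Y_{K-C}$, and $\eta=\eta(\lambda)$.
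\end{proof}

We will pass from one phase to the whole of $\cX$ by steps of this kind, in two stages. Call $B\subset V$ \emph{free} if every lattice point of $\conv B$ is a vertex of $\conv B$. The points of a free set are distinct modulo $2$, and any three of them form a unimodular triangle by Pick's formula. Hence the free sets are the subsets of the unimodular triangles and unit parallelograms in $\Delta$. They form a simplicial complex $K_0$, which contains all unimodular triangulations. The first stage leads to $K_0$. It rests on Lawson's flip algorithm \cite{Law}.

\begin{lmm}\label{lmm:free}
There are a unimodular triangulation $T_0$, a numbering $B_1,\dots,B_r$ of the unit parallelograms in $\Delta$, and diagonals $\ell_i\subset B_i$ with the following properties. Put $N_0=T_0$ and $N_i=N_{i-1}\cup2^{B_i}$.
\begin{enumerate}
\item Every unimodular triangulation is connected to $T_0$ by flips.
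\item $N_r=K_0$.
\item Every face of $N_i$ containing $\ell_i$ is a subset of $B_i$, and $N_i-\ell_i=N_{i-1}$.
\end{enumerate}
\end{lmm}
\begin{proof}
Measure lengths by a positive definite quadratic form $q$ for which no two nonzero lattice vectors are orthogonal. Then each unit parallelogram has a long diagonal, which is strictly longer than the other diagonal and than the sides. The long diagonal $\ell$ determines the parallelogram. Indeed, the other two vertices lie on the two lattice lines adjacent to $\ell$ and in the open disc with diameter $\ell$, and this disc contains at most one lattice point of each line. Number the parallelograms so that the lengths of their long diagonals $\ell_i$ are non-decreasing.

Start from any unimodular triangulation and flip long diagonals to short ones as long as possible. The process stops, because the total length of the edges decreases. Let $\varphi$ be the piecewise linear interpolation of $q$ on the final triangulation. Two adjacent triangles $abc$, $abc'$ satisfy $c+c'=a+b+k(b-a)$ with $k\in\ZZ$, and we may assume $k\ge0$. If $k>0$, then $b$ is a convex combination of $a,c,c'$, and the strict convexity of $q$ makes $\varphi$ strictly convex across $ab$. If $k=0$, the same holds because $ab$ is the short diagonal. So the final triangulation is the regular triangulation $T_0$ with heights $q$, whatever the starting point. This proves (1). The convexity of $\varphi$, tested at the center of $B_i$, also shows that $\ell_i\notin T_0$.

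Every unimodular triangle in $\Delta$ occurs in a unimodular triangulation by Lemma~\ref{lmm:regular}. If it is not in $T_0$, it is removed by one of the above flips. It then lies in some $B_j$ and has $\ell_j$ as a side. This proves (2).

If $\ell_i\subset B_j$ with $j<i$, then comparing lengths gives $\ell_i=\ell_j$, which is impossible. Hence $\ell_i\notin N_{i-1}$. A subset of $B_i$ not containing $\ell_i$ lies in a unimodular triangle whose sides are shorter than $\ell_i$. By the previous paragraph, this triangle belongs to $N_{i-1}$. This proves (3).
\end{proof}

For $B=B_i$, let $\lambda_B$ be the relation equal to $1$ on $\ell_i$, to $-1$ on the other diagonal, and to $0$ elsewhere. Then $\eta(\lambda_B)=2$. Put $Z_B=Z(2^B,\lambda_B)$. This is the set of points whose vanishing coordinates are exactly those in $B$. Let $\cW_0\subset D(K_0)$ consist of the complexes that satisfy the rule on $Z_B$ for every unit parallelogram $B$.

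\begin{prp}\label{prp:smooth}
The restriction functor $\cW_0\to D(T)$ is an equivalence for every unimodular triangulation $T$.
\end{prp}
\begin{proof}
By Lemma~\ref{lmm:free}(3), Lemma~\ref{lmm:step} applies to $N_i$ and $\lambda_{B_i}$ with $C=\ell_i$, and $Z(N_i,\lambda_{B_i})=Z_{B_i}$. The resulting equivalence $\cW(N_i,\lambda_{B_i})\to D(N_{i-1})$ respects the rules on $Z_{B_j}$ for $j<i$, since these loci lie in $Y_{N_{i-1}}$. Composing, we obtain the claim for $T_0$.

Suppose that $T$ and $T'$ differ by the flip in $B$, and let $K=T\cup2^B$. A face of $K$ containing either diagonal of $B$ is a subset of $B$. So $Z(K,\lambda_B)=Z_B$, and Lemma~\ref{lmm:step} applies with either diagonal as $C$. It shows that $\cW(K,\lambda_B)$ maps equivalently onto both $D(T)$ and $D(T')$. The two restriction functors from $\cW_0$ factor through $\cW(K,\lambda_B)$. Hence one of them is an equivalence if and only if the other is. Now use Lemma~\ref{lmm:free}(1).
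\end{proof}

The second stage leads from $K_0$ to $2^V$. Call a lattice segment or lattice polygon $P\subset\Delta$ \emph{solid} if its relative interior contains a lattice point. Choose one such point $p_P$ for each solid $P$. Order the solid polytopes linearly in any way that extends inclusion.

Call $C\subset V$ a \emph{core} if $P=\conv C$ is solid and $p_P\notin C$. Order the cores by their convex hulls, and order the cores with the same hull in any way that extends inclusion. This gives a list $C_1<\dots<C_n$. Write $p_j$ for the chosen point of $\conv C_j$. As $p_j$ lies in the relative interior, we can choose a relation $\lambda_j$ with
\[
\lambda_j^+=C_j,\qquad\lambda_j^-=\{p_j\}.
\]

A set $B\subset V$ is not free if and only if $\conv B$ has a solid face, possibly $\conv B$ itself. In that case let $P(B)$ be the last solid face in our order, and define a core by
\[
C(B)=(B\cap P(B))\setminus\{p_{P(B)}\}.
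\]
Note that $C(C_j)=C_j$. Let $K_j$ consist of the free sets and of the non-free sets $B$ with $C(B)\le C_j$. Thus $K_n=2^V$.

\begin{lmm}\label{lmm:cores}
For $1\le j\le n$, the family $K_j$ is a simplicial complex, and $K_j-C_j=K_{j-1}$. If $C_j\subset B\in K_j$, then $B\cup\{p_j\}\in K_j$.
\end{lmm}
\begin{proof}
Let $B'\subset B$ with $B'$ not free. We claim that $B$ is not free and $C(B')\le C(B)$. The point $p_{P(B')}$ lies in the relative interior of a unique face $P$ of $\conv B$. Since it also lies in the relative interior of $P(B')\subset\conv B$, we have $P(B')\subset P$. So $P$ is solid and $P(B')\le P\le P(B)$. If $P(B')=P(B)$, then $C(B')\subset C(B)$. The claim follows.

The claim shows that $K_j$ is closed under taking subsets. Applied to $B'=C_j$, it shows that a face $B\in K_j$ contains $C_j$ if and only if $C(B)=C_j$. Hence $K_j-C_j=K_{j-1}$. Adding $p_j$ to such a face changes neither $\conv B$ nor $C(B)$.
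\end{proof}

\begin{dfn}
Let $\cW\subset D^b(\Coh\cX)$ be the full triangulated subcategory of complexes that satisfy the rule on $Z_B$ for every unit parallelogram $B$, and on $Z(K_j,\lambda_j)$ for $1\le j\le n$.
\end{dfn}

\begin{thr}\label{thr:window}
For every lattice polygon $\Delta$ and every triangulation $T$ of $\Delta$, the restriction functor $\cW\to D^b(\Coh\cX_T)$ is an equivalence.
\end{thr}
\begin{proof}
By Lemmas~\ref{lmm:step} and~\ref{lmm:cores}, each functor $\cW(K_j,\lambda_j)\to D(K_{j-1})$ is an equivalence. It respects the earlier rules, as their loci lie in $Y_{K_{j-1}}$. Hence $\cW\to\cW_0$ is an equivalence, and Proposition~\ref{prp:smooth} proves the theorem for unimodular $T$.

In general we use descending induction on the number of vertices of $T$. Let $T$ be non-unimodular, and let $j\ge1$ be minimal with $T\subset K_j$. Write $C=C_j$ and $p=p_j$. Then $C=C(B)$ for some $B\in T$. As $\conv B$ is a simplex, $C$ is the vertex set of one of its faces. So $C\in T$, and $p$ is not a vertex of $T$. Put
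\[
K=T\cup\bigl\{B\cup\{p\}\mid B\cup C\in T\bigr\}.
\]
Then $K-\{p\}=T$, while $K-C$ is the stellar subdivision $T'$ of $T$ at $p$. The faces of $K$ containing $C$ are closed under adding $p$, and the faces containing $p$ are closed under adding $C$. By Lemma~\ref{lmm:step}, the category $\cW(K,\lambda_j)$ maps equivalently onto both $D(T)$ and $D(T')$.

The faces of $K$ containing $C\cup\{p\}$ have the form $B\cup\{p\}$ with $C\subset B\in T\subset K_j$. They belong to $K_j$ by Lemma~\ref{lmm:cores}. Hence $Z(K,\lambda_j)$ is an open subset of $Z(K_j,\lambda_j)$, and restriction maps $\cW$ into $\cW(K,\lambda_j)$. By induction $\cW\to D(T')$ is an equivalence. Therefore so are $\cW\to\cW(K,\lambda_j)$ and $\cW\to D(T)$.
\end{proof}

\section{Tilting complexes}\label{sec:complexes}

We can now make the collection of Theorem~\ref{thr:BM} independent of the phase.

\begin{thr}\label{thr:tilting}
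Consider a consistent brane tiling with toric diagram $\Delta$ and a generic stability $\theta$. There are objects $E_i\in D^b(\Coh\cX)$, $i\in Q_0$, with the following properties.
\begin{enumerate}
\item The restriction of $E_i$ to $\cM_\theta$ is isomorphic to $\overline L(u_i)$.
\item $\Hom_\cX(E_i,E_j[n])=0$ for $n\ne0$, and the endomorphism algebra of $\bigoplus E_i$ on $\cX$ is $A$.
\item For every triangulation $T$, the restrictions of the $E_i$ form a tilting collection on $\cX_T$, and restriction induces an isomorphism of endomorphism algebras.
\end{enumerate}
\end{thr}
\begin{proof}
By Theorem~\ref{thr:window} for $T_\theta$, there are objects $E_i\in\cW$ satisfying (1). By Theorem~\ref{thr:BM}, they form a tilting collection in $\cW$ with endomorphism algebra $A$. This gives (2), because $\cW$ is a full subcategory. Theorem~\ref{thr:window} for $T$ gives (3).
\end{proof}

\begin{rmr}
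The same argument extends any tilting collection on any one phase. If $T$ is unimodular, then $\cX_T\setminus\cM_\theta$ has dimension at most one. So on every toric crepant resolution, $E_i$ is a line bundle away from finitely many curves.
\end{rmr}

\begin{rmr}
Lemma~\ref{lmm:cores} holds for lattice polytopes of any dimension, but Lemma~\ref{lmm:free} is specific to polygons. We do not know whether Theorem~\ref{thr:window} holds in higher dimensions.
\end{rmr}

\section{Line bundles}\label{sec:lines}

Call a finite collection of line bundles $\cO(f_i)$ on $\cX$ \emph{global} if it is tilting on $\cX_T$ for every regular unimodular $T$. A wholesome polygon has a global collection. We do not assume that the collection comes from a brane tiling. Given a global collection, put
\[
F=\bigcup_i(f_i+M)\subset\ZZ^V,\qquad\Gamma=\{f-f'\mid f,f'\in F\}.
\]
The set $\Gamma$ is stable under change of sign and under addition of elements of $M$. By \eqref{eq:coh}, the simplicial complex $T_{g<0}$ is empty or acyclic for all $g\in\Gamma$ and all regular unimodular $T$.

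\begin{lmm}\label{lmm:rules}
Let $g\in\Gamma$.
\begin{enumerate}
\item $|\lambda_B\cdot g|\le1$ for every unit parallelogram $B\subset V$.
\item Let $u,v$ be lattice points on adjacent horizontal lattice lines, let $u'=2v-u$ and $e=(1,0)$, and assume that $u,u'\pm e\in\Delta$. Then $g(v)$ lies between the minimum and the maximum of $g$ on $\{u,u'-e,u',u'+e\}$.
\end{enumerate}
\end{lmm}
\begin{proof}
(1) Suppose not. After a change of sign, $\lambda_B\cdot g\le-2$. Adding an element of $M$, we arrange that $g=0$ on $\lambda_B^-$ and $g=-1$ at one point of $\lambda_B^+$. Then $g$ is negative at the other point of $\lambda_B^+$ too. Take regular unimodular $T,T'$ related by the flip in $B$. The simplicial complexes $T_{g<0}$ and $T'_{g<0}$ are non-empty and differ by exactly one edge. They cannot both be acyclic.

(2) The triangle $P$ with vertices $u,u'\pm e$ contains $v$ in its interior, and the four listed points are the lattice points of its boundary. Take a regular unimodular $T$ that triangulates $P$. If $g(v)$ exceeds the maximum, then $T_{g-g(v)<0}$ contains the circle $\partial P$ but not the point $v$, so it is not acyclic. For the minimum, use $-g$.
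\end{proof}

\begin{crl}
Let the line bundles $\cO(f_i)$ be tilting on one toric crepant resolution. They are global if and only if $|\lambda_B\cdot(f_i-f_j)|\le1$ for all $i,j$ and all unit parallelograms $B$. In that case they are tilting on all toric crepant resolutions.
\end{crl}
\begin{proof}
The condition is necessary by the lemma. If it holds, we can choose the intervals $J_{\lambda_B}$ so that all $\cO(f_i)$ lie in $\cW_0$. Then Proposition~\ref{prp:smooth} applies.
\end{proof}

The next lemma is where we use that the collection generates. For a brane tiling, it reflects the two trivalent vertices attached to a torus fixed point in \cite[Proposition 2.1]{BM}. We write $\one_H$ for the characteristic function of $H\subset V$.

\begin{lmm}\label{lmm:partition}
Let $v_1,v_2,v_3\in V$ be the vertices of a unimodular triangle, in any order. There are an element $f\in F$ and a partition $V=H_1\sqcup H_2\sqcup H_3$ with $v_k\in H_k$ such that
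\[
f+\one_{H_1}\in F,\qquad f+\one_{H_1}+\one_{H_2}\in F.
\]
In particular, all three functions $\one_{H_k}$ belong to $\Gamma$.
\end{lmm}
\begin{proof}
Choose a regular unimodular $T$ containing the triangle, and let $X=\cX_T$. Define $m_k\in M$ by $m_k(v_l)=\delta_{kl}$, so that $m_1+m_2+m_3=1$. The triangle gives a chart $U=\Spec\CC[\xi_1,\xi_2,\xi_3]$ of $X$, where $\xi_k$ is the character $\chi^{m_k}$. The form $\omega=d\xi_1\wedge d\xi_2\wedge d\xi_3$ extends to $X$, since up to sign it is the standard volume form in every toric chart.

Normalize the $f_i$ to vanish on the triangle. Let $\cC$ be the linear category with objects $\cO(f_i)|_X$. The space $\Hom(\cO(f_i),\cO(f_j))$ has as a basis the characters $\chi^m$ with $f_j-f_i+m\ge0$. Restriction to $U$ is an $M$-graded functor $\cC\to\CC[\xi_1,\xi_2,\xi_3]$, which sends $\chi^m$ to $\chi^m$.

Since the collection is tilting, Morita invariance identifies the Hochschild homology of $\cC$ with that of the perfect complexes on $X$. By \cite{Kel}, the latter is the hypercohomology of the sheafified Hochschild complex, whose homology sheaves are the $\Omega_X^k$. As $\dim X=3$, we obtain $\HH_3(\cC)=H^0(X,\Omega^3_X)$, compatibly with restriction to $U$. So there is a $3$-cycle $\gamma$ in the normalized Hochschild complex of $\cC$ whose restriction to $U$ represents $\omega$. Passing to a homogeneous component, we may assume that $\gamma$ has degree $m_1+m_2+m_3$.

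In this degree, the normalized Hochschild complex of $\CC[\xi_1,\xi_2,\xi_3]$ has no nonzero $4$-chains. So the class of $\omega$ has a unique representative, a nonzero multiple of
\[
\sum_{\pi\in S_3}\sgn(\pi)\;1\otimes\xi_{\pi(1)}\otimes\xi_{\pi(2)}\otimes\xi_{\pi(3)}.
\]
Each of these six tensors must be the image of a term of $\gamma$. In particular, $\cC$ contains a closed loop of four morphisms $\chi^{m_1},\chi^{m_2},\chi^{m_3},\chi^0$, traversed in this order. Equivalently, there are elements
\[
h_0\le h_1\le h_2\le h_3\le h_0+1
\]
of $F$ with $(h_k-h_{k-1})(v_k)=1$ for $k=1,2,3$. Take $f=h_0$, and define the partition by $\one_{H_1}=h_1-h_0$, $\one_{H_2}=h_2-h_1$ and $\one_{H_3}=h_0+1-h_2$.
\end{proof}

\begin{prp}\label{prp:rows}
Assume that $\Delta$ contains the points
\[
s=(0,2),\qquad s'=(\sigma,-1),\qquad a_t=(t,1),\qquad b_t=(t,0)\qquad(1\le t\le137)
\]
for some $\sigma\in\{-1,0,1\}$. Then there is no global collection of line bundles.
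\end{prp}
\begin{proof}
Suppose that there is one. We refer to the sequences $(a_t)$ and $(b_t)$ as row $a$ and row $b$. For $g\in\ZZ^V$ and $1\le t\le136$, put
\[
\alpha_tg=g(a_{t+1})-g(a_t),\qquad\beta_tg=g(b_{t+1})-g(b_t).
\]
Lemma~\ref{lmm:rules} gives three properties of every $g\in\Gamma$.
\begin{itemize}
\item[(A)] $\alpha_tg\cdot\beta_{t'}g\ge0$ for all $t,t'$.
\item[(B)] For $1\le t\le68$, the value $g(a_t)$ lies between the minimum and the maximum of $g$ on $\{s,b_{2t-1},b_{2t},b_{2t+1}\}$.
\item[(C)] For $2\le t\le67$, the value $g(b_t)$ is at most the maximum of $g$ on $\{s',a_{2t-2},\dots,a_{2t+2}\}$.
\end{itemize}
For $g=\one_H$, property (A) has the following meaning. If $\one_H$ decreases somewhere along one row, then $H$ meets the other row in an initial segment. If it increases somewhere, then $H$ meets the other row in a final segment. These segments may be empty.

\smallskip
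\emph{Step 1.} Let $2\le k\le15$, and let $V=H_1\sqcup H_2\sqcup H_3$ be a partition with all $\one_{H_i}\in\Gamma$ and
\[
a_k\in H_1,\qquad a_{k+1}\in H_2,\qquad b_{2k+3}\in H_3.
\]
We claim that there are indices $w<137$ and $l$, with $k<l\le4k+7$, such that the intersections of $H_1$ and $H_2$ with the two rows are
\begin{equation}\label{eq:shape}
\{a_1,\dots,a_k\}\cup\{b_1,\dots,b_w\}\qquad\text{and}\qquad\{a_{k+1},\dots,a_l\}.
\end{equation}

By (A), the set $H_1$ meets row $b$ in an initial segment and $H_2$ meets it in a final segment. Neither contains $b_{2k+3}$. So (B) at $a_{k+1}$ gives $s\in H_2$. Then (B) at $a_k$ shows that $H_1$ meets row $b$ in $\{b_1,\dots,b_w\}$ with $2k-1\le w\le2k+2$. By (A) again, $H_1$ meets row $a$ in $\{a_1,\dots,a_k\}$. As $2w-2\ge4k-4>k$, property (C) at $b_w$ gives $s'\in H_1$.

Next, $b_{w+1}\in H_3$. So (C) at $b_{w+1}$ gives $a_t\in H_3$ for some $t\le2w+4\le4k+8$. Since $\one_{H_3}$ increases along row $b$, the set $H_3$ meets row $a$ in a final segment $\{a_{l+1},a_{l+2},\dots\}$, and $k<l\le4k+7$. Thus $\one_{H_3}$ increases along row $a$ as well, and $H_3$ contains all $b_t$ with $t>w$. This proves the claim.

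\smallskip
\emph{Step 2.} Divide $F$ into classes, putting two functions in the same class if all $\beta_t$ agree on them. Adding a multiple of the first coordinate function shifts all $\alpha_t$ and $\beta_t$ by the same integer. We call this operation a translation; it permutes the classes. Say that a class is \emph{active at $t$} if $\alpha_t$ is not constant on it.

Any two classes active at $t$ are translates of each other. To see this, choose $h_1,h_2$ in the first class and $h'_1,h'_2$ in the second, with $\alpha_th_1<\alpha_th_2$ and $\alpha_th'_1<\alpha_th'_2$. Translate the second class so that $\alpha_th_1=\alpha_th_1'$. By (A), all $\beta_{t'}(h_2'-h_1)$ and all $\beta_{t'}(h_2-h_1')$ are non-negative. So the two classes now coincide.

\smallskip
\emph{Step 3.} Apply Lemma~\ref{lmm:partition} to $(a_k,a_{k+1},b_{2k+3})$ with $k=2$. We obtain elements
\[
f,\qquad f^+=f+\one_{H_1},\qquad f^++\one_{H_2}
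\]
of $F$, with $H_1,H_2$ as in \eqref{eq:shape}. The last two lie in one class $\Phi$, which is therefore active at $2$ and at $l$, where $3\le l\le15$. Every $h\in\Phi$ satisfies $\beta_w(h-f)=-1$. By (A),
\begin{equation}\label{eq:max}
\alpha_th\le\alpha_tf=\alpha_tf^+\qquad(h\in\Phi,\ t\ne2).
\end{equation}
The same construction with $k=l$ gives a class that is active at $l$ and at some $l'$ with $l<l'\le67$. By Step~2, the class $\Phi$ is also active at $l'$.

Now apply Lemma~\ref{lmm:partition} to the first triangle in the order $(a_3,a_2,b_7)$. Let $H_1'$ and $H_2'$ be the parts containing $a_2$ and $a_3$. They have the form \eqref{eq:shape} with $k=2$; write $w'$ for the corresponding index $w$. We obtain elements
\[
f',\qquad f^-=f'+\one_{H_2'},\qquad f''=f^-+\one_{H_1'}
\]
of $F$. The first two lie in one class, which is active at $2$. After translating all three, we may assume that this class is $\Phi$. Every $h\in\Phi$ satisfies $\beta_{w'}(h-f'')=1$. By (A),
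\begin{equation}\label{eq:min}
\alpha_th\ge\alpha_tf''=\alpha_tf^-\qquad(h\in\Phi,\ t\ne2).
\end{equation}

Let $g=f^+-f^-\in\Gamma$. By \eqref{eq:max} and \eqref{eq:min}, we have $\alpha_tg\ge0$ for all $t\ge3$, with strict inequality for $t=l$ and $t=l'$. Hence
\[
g(a_{68})-g(a_3)\ge2.
\]
On the other hand, $g$ is constant on row $b$. Adding an element of $M$ that depends only on the second coordinate, we can arrange that $g=0$ on row $b$ and $g(s)\in\{0,1\}$. Then (B) gives $g(a_3),g(a_{68})\in\{0,1\}$, a contradiction.
\end{proof}

\begin{thr}\label{thr:lines}
Let $\Delta$ have lattice width at least $3$ and more than $1650^2$ lattice points. Then no collection of line bundles on $\cX$ is tilting on all projective crepant resolutions. In particular, up to lattice equivalence, only finitely many polygons of lattice width at least $3$ are wholesome.
\end{thr}
\begin{proof}
Two points of $V$ are congruent modulo $1650$. So, in suitable coordinates, $\Delta$ contains a horizontal lattice segment of length $1650$. By the assumption on the width, there are four consecutive horizontal lattice lines that meet $\Delta$, one of which contains this segment. We may take them to be $y=-1,0,1,2$.

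The length of a horizontal slice of $\Delta$ is a concave function of its height. Hence the slices at heights $0$ and $1$ have length at least $550$. Each of the slices at heights $-1$ and $2$ either is extreme, and then contains a vertex of $\Delta$, or has length at least $275$. So both contain lattice points. After a shear and a translation, these points are $s=(0,2)$ and $s'=(\sigma,-1)$ with $|\sigma|\le1$.

After a reflection, the slice at height $1$ contains a point with $x\ge275$. The midpoint between this point and $s'$ has height $0$ and $x\ge137$. Both slices also meet the segment $ss'$, at points with $|x|<1$. Thus Proposition~\ref{prp:rows} applies. The last statement follows because there are only finitely many lattice polygons with a bounded number of lattice points, up to equivalence.
\end{proof}

\begin{rmr}
We have not tried to optimize the constant $1650^2$, and we do not determine the finite list of exceptions. In width two both behaviours occur, as the next section shows.
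\end{rmr}

\section{Examples}\label{sec:examples}

We first describe the window in a small case. We then give a small counterexample to Aspinwall's conjecture, and a family showing that the width bound in Theorem~\ref{thr:lines} is sharp.

\subsection{Suspended pinch point}
Here $V$ consists of $c_t=(t,0)$ for $t=0,1,2$ and $d_t=(t,1)$ for $t=0,1$. There are two unit parallelograms and one core, namely $\{c_0,c_2\}$. Up to sign, the three relations defining $\cW$ are
\[
c_0-c_1-d_0+d_1,\qquad c_1-c_2-d_0+d_1,\qquad c_0-2c_1+c_2,
\]
each with $\eta=2$. One of the collections computed in \cite[Section 5.1]{BM} is given by the functions $0$, $\one_{\{c_0\}}$, $\one_{\{c_2\}}$. The three relations take the values $(0,1,0)$, $(0,0,-1)$ and $(0,1,1)$ on them. So, for suitable intervals $J_\lambda$, these line bundles lie in $\cW$ and are themselves the objects $E_i$. This agrees with Aspinwall's observation that the polygon is wholesome.

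\subsection{Orbifolds \texorpdfstring{$\CC^3/(\ZZ_n\times\ZZ_n)$}{C3/(Zn x Zn)}}
Let $\Delta$ be the triangle with vertices $(0,0)$, $(n,0)$, $(0,n)$, where $n\ge8$. We show that there is no global collection of line bundles. Otherwise Lemma~\ref{lmm:partition} gives a partition with
\[
(3,1)\in H_1,\qquad(4,1)\in H_2,\qquad(4,0)\in H_3.
\]
By Lemma~\ref{lmm:rules}(1), the set $H_1$ meets each of the rows $y=0$ and $y=2$ in an initial segment, and $H_2$ meets each of them in a final segment. Using this and applying Lemma~\ref{lmm:rules}(2) four times, we get the following in turn.
\[
\begin{array}{|c|c|c|c|}
\hline
g&u&v&\text{conclusion}\\
\hline
\one_{H_1}&(4,0)&(3,1)&(1,2)\in H_1\\
\one_{H_2}&(4,0)&(4,1)&(5,2)\in H_2\\
\one_{H_1}&(5,2)&(3,1)&(0,0)\in H_1\\
\one_{H_2}&(1,2)&(4,1)&(8,0)\in H_2\\
\hline
\end{array}
\]
The function $g=\one_{H_3}+y-1\in\Gamma$ is negative exactly at the points of the row $y=0$ outside $H_3$. These include $(0,0)$ and $(8,0)$, but not $(4,0)$. So $T_{g<0}$ is disconnected for every unimodular $T$, a contradiction.

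The same argument applies to the trapezoid with vertices $(0,0)$, $(8,0)$, $(5,2)$, $(1,2)$. It has lattice width two and only $20$ lattice points.

\subsection{Orbifolds \texorpdfstring{$\frac1{2k}(1,1,-2)$}{1/2k(1,1,-2)}}
Let $k\ge2$, and let $\Delta$ be the triangle with vertices $s=(0,1)$, $s'=(0,-1)$ and $(k,0)$. It has lattice width two. Apart from $s$ and $s'$, its lattice points are $c_t=(t,0)$ for $0\le t\le k$. We show that $\Delta$ is wholesome. For $0\le j<k$ and $\varepsilon\in\{0,1\}$, put
\[
f_{j,\varepsilon}(c_t)=\min(t,j),\qquad f_{j,\varepsilon}(s)=0,\qquad f_{j,\varepsilon}(s')=\varepsilon.
\]
Let $g$ be a difference of two of these functions plus an element of $M$. The increments of $g(c_t)$ take at most two consecutive integer values, so $g(c_t)$ is monotone in $t$. Moreover, $|g(s)+g(s')-2g(c_0)|\le1$.

A triangulation $T$ is determined by the points $c_t$ that it uses. These form a path ending at $c_k$, and $T$ contains the cones over this path from $s$ and $s'$. If $c_0$ is not used, there is one more triangle, with side $ss'$. There are three cases for $T_{g<0}$.
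\begin{itemize}
\item If exactly one of $g(s),g(s')$ is negative, then $T_{g<0}$ is a cone.
\item If both are negative, then $g(c_0)<0$, so $g$ is negative on an initial segment of the $c_t$. Then $T_{g<0}$ is the edge $ss'$, or the suspension of a path, possibly with a triangle attached along two sides.
\item If neither is negative, then $g(c_0)\ge0$, so $g$ is negative on a final segment of the $c_t$. Then $T_{g<0}$ is a path, unless $g\ge0$ on all of $V$.
\end{itemize}
Thus $T_{g<0}$ is contractible unless $g\ge0$ on $V$. By \eqref{eq:coh}, the bundles $\cO(f_{j,\varepsilon})$ have no higher extensions in any phase, and their $\Hom$ spaces are the same as on $\cX$.

In the phase $[\CC^3/\ZZ_{2k}]$, the bundle $\cO(f)$ corresponds to the character $f(s)+f(s')-2f(c_k)$ modulo $2k$. Our bundles give every character once. Their endomorphism algebra is therefore the skew group algebra, which has finite global dimension. It follows that they generate an admissible subcategory of $D(T)$ for each $T$. This subcategory is all of $D(T)$, because a crepant phase has no nontrivial semiorthogonal decomposition; both facts are recalled in steps (e) and (f) of \cite[Section 4]{SV2}. Hence there are infinitely many wholesome polygons of lattice width two.

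\end{document}
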